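# Boundary Regularity of Extremal Quasiconformal Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal quasiconformal extension of a smooth diffeomorphism $h$ of the unit circle, other than a Möbius map, is determined by an integrable holomorphic quadratic differential $\varphi$ in the disc. We study $\varphi$ at the boundary. The main result is that $\varphi$ continues analytically across every arc on which $h$ is real-analytic. For analytic $h$ it therefore has finitely many zeros, and the extremal map is bi-Lipschitz and is real-analytic on the closed disc outside a finite set. For $h\in C^\infty$ we show that $\varphi\in C^{1,1}$ up to the boundary. We also give a sufficient condition for $\varphi$ to depend continuously on $h$ in the $C^\infty$ topology.

## 0. Introduction

The problem of finding the most nearly conformal self-map of the unit disc $\mathbb D$ with prescribed boundary values $h$ goes back to Teichmüller [T]. Its solutions realise distances in the universal Teichmüller space, and they are also computed in practice, for example to match surfaces [WMZ]. Existence and uniqueness are well understood. Strebel [S1] proved that if $h$ is a sense-preserving $C^2$ diffeomorphism of the circle $\mathbb T$, and is not a Möbius map, then exactly one extension $f$ has least maximal dilatation. It satisfies
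$$
f_{\bar z}/f_z=k\,\bar\varphi/|\varphi| \tag{0.1}
$$
for a constant $0<k<1$ and a holomorphic function $\varphi$ which is integrable over $\mathbb D$.

The map $f$ is real-analytic away from the zeros of $\varphi$ and is singular at each of them. However, $\varphi$ is produced by a compactness argument, which says nothing about its behaviour near $\mathbb T$. It is natural to ask whether the extremal map inherits the regularity of its boundary values. Is $\varphi$ bounded? Has it only finitely many zeros? Does it continue across $\mathbb T$? As far as we know, these questions have remained open even for real-analytic $h$. We show that in this case all three have affirmative answers.

Some special cases are classical. If only finitely many boundary points are prescribed, then $\varphi$ is real along the arcs between them and the reflection principle applies [T]. The resulting bound on the number of zeros grows with the number of points, so it is lost in the limit. If $\varphi$ is the square of a holomorphic function, the problem reduces to the linear one of Fredholm eigenvalues (see Kühnau [K]), but a single simple zero excludes this case. The closest general results concern linear extremal problems in Bergman spaces with exponent $1<p<\infty$. Ryabykh [R] showed that the extremal function lies in a Hardy space when the data do. Khavinson and Stessin [KS] proved Hölder continuity for rational data, and Ferguson [F] found the Fourier coefficients of the $p$th power of the boundary modulus. Lemma 1.3 below is modelled on these results. Our problem is nonlinear, and corresponds to the limiting exponent $p=1$.

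Analogous questions arise in the work of Peller and Young [PY] on best analytic approximation. Their continuity theorem, on which Theorem 3.1 is modelled, depends on controlling the boundary zeros of a maximizing vector of a Hankel operator. Adapting an argument from [PK], they divide the vector by a factor which vanishes at the boundary point. The quotient is a priori singular, but it still satisfies the extremal equation, and this forces it to be regular.

One step of our proof resembles this device. At a boundary zero of order $2m$ we divide $\varphi$ by $z^{2m}$. The quotient still satisfies the second variation inequality of the extremal problem, now for the singular vector field $z^{-m}\partial/\partial z$, and this forces it to be regular and non-zero. The spectral theory used in [PY] is not available here. We use the length–area method of Reich and Strebel [RS], together with the usual cut-off technique for second variations.

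We now fix terminology. Write $z=x+iy$, let $\mathbb H$ be the upper half-plane, and put $D_r=\{|z|<r\}$ and $D_r^+=D_r\cap\mathbb H$. We denote by $\|\varphi\|$ the area integral of $|\varphi|$ over its domain. A quasiconformal map $f:\Omega\to\Omega'$ is a *Teichmüller map* if (0.1) holds with $0<k<1$ and $\varphi\not\equiv0$ holomorphic. Put
$$
K=\frac{1+k}{1-k},\qquad A(X+iY)=KX+iY .
$$
There is then a holomorphic function $\psi$ on $\Omega'$ such that, locally off the zeros of $\varphi$,
$$
\Psi\circ f=A\circ\Phi \tag{0.2}
$$
for suitable primitives $\Phi$ of $\sqrt\varphi$ and $\Psi$ of $\sqrt\psi$, the *natural parameters*. The map $f$ takes zeros of $\varphi$ to zeros of $\psi$ of the same order, $\|\psi\|=K\|\varphi\|$, and $f^{-1}$ is a Teichmüller map with differential $-\psi$. We shall use the 1-forms
$$
\alpha=\operatorname{Im}d\Phi,\qquad \beta=\operatorname{Re}d\Psi,
$$
which are defined up to sign. For quasiconformal maps, quadratic differentials and Hardy spaces we refer to [LV], [S2] and [D] respectively.

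The following is a known form of the inequality of Reich and Strebel.

**Lemma 0.1.** *Let $f:\Omega\to\Omega'$ be a Teichmüller map between Jordan domains with $\|\varphi\|<\infty$. Let $G:\Omega\to\Omega'$ be quasiconformal, with the same boundary values as $f$ and with pointwise dilatation $K_G$. Then*
$$
K\|\varphi\|\le\iint_\Omega|\alpha\wedge G^*\beta| \qquad\text{and}\qquad K\|\varphi\|\le\iint_\Omega K_G|\varphi| . \tag{0.3}
$$

**Proof.** We may take $\Omega=\mathbb D$. Put $g=f^{-1}\circ G$ and $\beta_0=\operatorname{Re}d\Phi$, so that $G^*\beta=Kg^*\beta_0$. We use two facts from [S2, §§15, 16, 19, 24]. First, up to a null set, $\mathbb D$ is a countable disjoint union of strips swept out by horizontal trajectories of $\varphi$, each of which leaves every compact set in both directions. Secondly, a horizontal arc minimises $\int|\beta_0|$ among curves in $\mathbb D$ with the same endpoints.

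Since $g$ is the identity on $\mathbb T$, the hyperbolic distance from $z$ to $g(z)$ is bounded. Since $\varphi$ is integrable, $(1-|z|)^2|\varphi(z)|\to0$ as $|z|\to1$. Hence the distance from $z$ to $g(z)$ in the metric $|\varphi|^{1/2}|dz|$ tends to zero as $|z|\to1$. Applying the second fact to long subarcs, we get $\int_\gamma|g^*\beta_0|\ge\int_\gamma|\beta_0|$ for almost every trajectory $\gamma$. Integration across the strips gives the first inequality.

In natural parameters its integrand is at most $(K_GJ_G)^{1/2}$, where $J_G$ is the Jacobian. The Cauchy–Schwarz inequality and $\|\psi\|=K\|\varphi\|$ now give the second. ∎

In Section 1 we prove that $\varphi$ continues analytically across any arc on which $h$ is analytic. In Section 2 we show that for $h\in C^\infty$ the differential is of class $C^{1,1}$, and is smooth except possibly at boundary zeros of infinite order. Section 3 deals with the dependence of $\varphi$ on $h$.

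## 1. Analytic boundary values

**Theorem 1.1.** *Let $f$ be a Teichmüller map of $\mathbb D$ onto itself with $\|\varphi\|<\infty$. Suppose that its boundary function $h$ is real-analytic, with non-vanishing derivative, on an open arc $\gamma$. Then $\varphi$ continues analytically across $\gamma$, and $\psi$ across $h(\gamma)$. Every zero of $\varphi$ on $\gamma$ has even order, and corresponds to a zero of $\psi$ of the same order.*

**Corollary 1.2.** *Let $h$ be a sense-preserving real-analytic diffeomorphism of $\mathbb T$ which is not a Möbius map, and let $f$ be its extremal extension. Then $\varphi$ is holomorphic in a neighbourhood of $\overline{\mathbb D}$, and so has finitely many zeros in $\overline{\mathbb D}$. The map $f$ is bi-Lipschitz, and is real-analytic on $\overline{\mathbb D}$ away from these zeros.*

The plan is to find a combination $q$ of $\varphi$ and $\psi$ which is real on the boundary, and therefore regular, and then to study the quotient $\varphi/q$. We allow smooth boundary values from the start, since they are needed in Section 2.

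By a *local map* we mean a Teichmüller map $F$ on $D_1^+$, with $\|\varphi\|<\infty$, which has the following properties. It is the restriction of a $K$-quasiconformal embedding of $D_2$ in $\mathbb C$ with $F(\bar z)=\overline{F(z)}$ and $F(0)=0$. Its restriction $h$ to $[-1,1]$ is $C^\infty$, with $h'>0$. Reflection and Möbius changes of variable turn $f$ into a local map near any point of $\gamma$.

A family of local maps is *bounded* if $K$ stays in a compact subset of $(1,\infty)$, the norms $\|\varphi\|$ are bounded, $h$ is bounded in $C^\infty[-1,1]$, and $h'$ is bounded away from zero. The radii and constants in Lemmas 1.3 and 1.5 will be uniform over bounded families.

Call a smooth function off $\mathbb R$ *flat* if it and all its derivatives are $O(|y|^N)$ for every $N$. We use the reflection principle in the following form.

> **(R)** Let $v$ be smooth in $D_r\setminus\mathbb R$, with $\bar\partial v$ flat. Suppose that $v(\cdot+iy)$ has the same limit in $L^1_{\rm loc}$ as $y\to0$ from either side. Then $v$ extends smoothly to $D_r$, with interior bounds in terms of $\bar\partial v$ and local $L^1$ norms of $v$. If $\bar\partial v=0$, the extension is holomorphic.

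Indeed, the distributional derivative $\bar\partial v$ has no part carried by $\mathbb R$, and $\bar\partial$ is elliptic.

Let $\hat h$ be a smooth extension of $h$ to a neighbourhood of $0$ such that $\hat h(\bar z)=\overline{\hat h(z)}$ and $\bar\partial\hat h$ is flat. Borel's construction gives such an extension, with uniform bounds over a bounded family. If $h$ is analytic we take $\hat h$ holomorphic. Choose $\rho>0$ so that $\hat h$ maps $\overline{D_\rho}$ diffeomorphically into $F(D_1)$. The distortion theorems for quasiconformal maps allow a uniform choice of $\rho$.

If $g$ is a diffeomorphism of the plane equal to the identity outside a compact subset of $D_\rho$, we write $\hat g=\hat h\circ g\circ\hat h^{-1}$, extended by the identity. In $D_\rho^+$ put
$$
\tilde\psi=(\psi\circ\hat h)\,(\partial\hat h)^2,\qquad q=\tilde\psi-K\varphi .
$$
Finally, let $E$ be the ellipse
$$
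E=\{w:\ K|w|+|1+Kw|=1/k\},
$$
whose foci are $0$ and $-1/K$.

**Lemma 1.3.** *For any local map the following hold in a neighbourhood of $0$.*

*(a) The functions $\varphi$ and $\tilde\psi$ are bounded.*

*(b) The function $q$ extends smoothly across $\mathbb R$, with $\bar\partial q$ flat. It is holomorphic if $\hat h$ is.*

*(c) Almost everywhere on $\mathbb R$ we have $q>0$ and $\varphi/q\in E$.*

**Proof.** We first show that $\varphi$ has boundary values. Let $\eta\in C_c^\infty(D_\rho)$, with $0\le\eta\le1$ and $\eta=1$ on $D_{\rho/2}$. For small $\varepsilon>0$ put
$$
g(z)=z+i\varepsilon\eta(z),\qquad \Gamma=\{x+iy:\ 0<y\le\varepsilon\eta(x)\}.
$$
Both $g$ and $\hat g$ are within $C\varepsilon$ of the identity in $C^1$. They map $D_1^+$ and $F(D_1^+)$ onto $D_1^+\setminus\Gamma$ and $F(D_1^+)\setminus\hat h(\Gamma)$ respectively. Define
$$
G=\hat h\ \text{ on }\Gamma,\qquad G=\hat g\circ F\circ g^{-1}\ \text{ on }D_1^+\setminus\Gamma .
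$$
The two definitions agree along the curve $g(\mathbb R)$, because $F=\hat h$ on $\mathbb R$. Thus $G$ is quasiconformal and has the same boundary values as $F$. Its dilatation is at most $1+C\varepsilon$ on $\Gamma$ and at most $K(1+C\varepsilon)$ elsewhere. By (0.3),
$$
K\|\varphi\|\le(1+C\varepsilon)\Big(K\|\varphi\|-(K-1)\iint_\Gamma|\varphi|\Big),
$$
and so $\iint_\Gamma|\varphi|\le C\varepsilon$.

The mean value inequality now shows that, for some $a>0$, the integrals $\int_{-a}^a|\varphi(x+iy)|\,dx$ are bounded as $y\to0$. Also $|\varphi|\le Cy^{-2}$. Hence $(a^2-z^2)^2\varphi$ has bounded integrals over the boundaries of concentric triangles exhausting the triangle with vertices $\pm a$, $ia$. It therefore belongs to the Hardy–Smirnov class of exponent $1$ in that triangle. Consequently, near $0$, the function $\varphi$ has non-zero nontangential limits almost everywhere and an integrable nontangential maximal function. The same argument applied to $F^{-1}$ gives this for $\psi$.

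Next we relate the two boundary functions. Let $x_0$ be a point such that $\varphi$ and $\psi$ have non-zero nontangential limits $\varphi_0$ and $\psi_0$ at $x_0$ and $h(x_0)$. As $r\to0$, the maps
$$
F_r(\zeta)=\big(F(x_0+r\zeta)-h(x_0)\big)/r
$$
form a normal family. A subsequence converges to a quasiconformal map $F_\infty$ of the plane, which preserves $\mathbb H$ and equals $h'(x_0)\zeta$ on $\mathbb R$. The functions $\varphi(x_0+r\zeta)$ and $\psi(h(x_0)+r\zeta)$ converge to $\varphi_0$ and $\psi_0$ locally uniformly in $\mathbb H$. Passing to the limit in (0.2), we obtain
$$
\sqrt{\psi_0}\,F_\infty(\zeta)=A(\sqrt{\varphi_0}\,\zeta)+\text{const}
$$
for suitable square roots, first locally in $\mathbb H$ and hence throughout $\overline{\mathbb H}$. Taking $\zeta$ real gives $\sqrt{\psi_0}\,h'(x_0)=A(\sqrt{\varphi_0})$.

Thus, almost everywhere on $\mathbb R$ near $0$, if $\varphi=(X+iY)^2$ then $\tilde\psi=(KX+iY)^2$. It follows that
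$$
q=(K-1)(KX^2+Y^2)>0,\qquad K|\varphi|+|\tilde\psi|=(K+1)(KX^2+Y^2)=q/k .
$$
Since $\tilde\psi=q+K\varphi$, this proves (c).

The derivatives of $\psi$ grow at most like negative powers of the distance to $\mathbb R$, so $\bar\partial q=\bar\partial\tilde\psi$ is flat. Extend $q$ by $q(\bar z)=\overline{q(z)}$. Its boundary values are real, and they are attained in $L^1_{\rm loc}$ by dominated convergence. Hence (R) gives (b).

By (b) and (c), the boundary values of $\varphi$ are bounded near $0$. The Poisson representation in the triangle shows that $\varphi$ is bounded near $0$, and so is $\tilde\psi=q+K\varphi$. ∎

We decrease $\rho$ so that these conclusions hold in $D_\rho$. Since $0\notin E$,
$$
C^{-1}q\le|\varphi|\le Cq\qquad\text{a.e. on }(-\rho,\rho). \tag{1.1}
$$
The ratio $\varphi/q$ might still behave like an inner function with a singularity on the boundary. The next theorem excludes this.

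**Theorem 1.4.** *Suppose that $q$ does not vanish to infinite order at $0$. Then $\varphi/q$ extends to a smooth function near $0$ whose values on $\mathbb R$ lie in $E$. The extension is holomorphic if $\hat h$ is. Over a bounded family in which $q(0)$ is bounded away from zero, the neighbourhood and the bounds on all derivatives are uniform.*

We deduce this from two lemmas. The first is the second variation inequality.

**Lemma 1.5.** *Let $\xi\in C_c^\infty(D_\rho)$ be real on $\mathbb R$ and holomorphic on an open set $U\subset D_\rho^+$. Then*
$$
\iint_U|\varphi|\Big(\operatorname{Im}\frac{\xi\varphi'+2\xi'\varphi}{\varphi}\Big)^2
\le C\iint_{D_\rho^+}(|\varphi|+|\tilde\psi|)\Big(|\nabla\xi|\,|\bar\partial\xi|+y^2(|\xi|+|\nabla\xi|)^2\Big), \tag{1.2}
$$
*where $C$ is independent of $\xi$.*

**Proof.** For small real $t$ put $g_t(z)=z+t\xi(z)$. Then $g_t$ preserves $D_1^+$, $\hat g_t$ preserves $F(D_1^+)$, and $\hat g_t^{-1}\circ F\circ g_t$ has the same boundary values as $F$. Put $\alpha_t=(g_t^{-1})^*\alpha$ and $\beta_t=(\hat g_t^{-1})^*\beta$. By (0.3) and a change of variables,
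$$
K\|\varphi\|\le\iint_{D_1^+}|\alpha_t\wedge F^*\beta_t| .
$$

Use the natural parameters $X+iY$ of $\varphi$ and $X'+iY'$ of $\psi$, and write
$$
\alpha_t=a_1\,dX+a_2\,dY,\qquad \beta_t=b_1\,dX'+b_2\,dY' .
$$
Then $F^*\beta_t=Kb_1\,dX+b_2\,dY$, where $b_1,b_2$ are evaluated at the image point. We have
$$
2|a_1b_2-Ka_2b_1|\le K(a_1^2+a_2^2)+K(b_1^2+b_2^2)-(K-K^{-1})a_1^2 .
$$
Let $e(t)=K\|\alpha_t\|_2^2+\|\beta_t\|_2^2$, where $\|\cdot\|_2$ is the conformally invariant $L^2$ norm of a 1-form. Then $e(0)=2K\|\varphi\|$. Since $dX'dY'=K\,dXdY$, integration gives
$$
(K-K^{-1})\iint a_1^2\,|\varphi|\le e(t)-e(0). \tag{1.3}
$$

The right side can be differentiated without differentiating $\varphi$ or $\psi$. If $\nu_t$ and $\hat\nu_t$ are the complex dilatations of $g_t$ and $\hat g_t$, a change of variables gives
$$
\|\alpha_t\|_2^2=\iint|\varphi|\,\frac{\big|1+\nu_t\varphi/|\varphi|\big|^2}{1-|\nu_t|^2},\qquad
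\|\beta_t\|_2^2=\iint|\psi|\,\frac{\big|1-\hat\nu_t\psi/|\psi|\big|^2}{1-|\hat\nu_t|^2}.
$$
Thus $e$ is smooth, and $e'(0)=0$ by (1.3). Writing dots for derivatives at $t=0$, we have
$$
|e''(0)|\le C\iint|\varphi|\big(|\dot\nu|^2+|\ddot\nu|\big)+C\iint|\psi|\big(|\dot{\hat\nu}|^2+|\ddot{\hat\nu}|\big).
$$

Now $\nu_t=t\bar\partial\xi/(1+t\partial\xi)$, so $|\dot\nu|^2+|\ddot\nu|\le C|\nabla\xi||\bar\partial\xi|$. Let $\mu$ be the complex dilatation of $\hat h$, which is flat. The composition rule gives
$$
\hat\nu_t\circ\hat h=\frac{\sigma_t-\mu}{1-\bar\mu\sigma_t}\cdot\frac{\partial\hat h}{\overline{\partial\hat h}},
\qquad
\sigma_t=\frac{\bar\partial g_t+(\mu\circ g_t)\,\overline{\partial g_t}}{\partial g_t+(\mu\circ g_t)\,\overline{\bar\partial g_t}} .
$$
The first fraction reduces to $\nu_t$ when $\mu\equiv0$. For $j=1,2$ its $j$th derivative at $t=0$ therefore differs from that of $\nu_t$ by $O\big(y^2(|\xi|+|\nabla\xi|)^j\big)$. After the change of variable $\hat h$ in the second integral, we see that $|e''(0)|$ is bounded by the right side of (1.2).

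At a point of $U$ where $\varphi\neq0$, the map $g_t^{-1}$ is holomorphic for small $t$, and
$$
a_1=\operatorname{Im}\frac{\sqrt{\varphi\circ g_t^{-1}}\;(g_t^{-1})'}{\sqrt\varphi}
=-\frac t2\operatorname{Im}\frac{\xi\varphi'+2\xi'\varphi}{\varphi}+O(t^2).
$$
Divide (1.3) by $t^2$ and apply Fatou's lemma. ∎

For an integer $m\ge0$ and a function $I$ holomorphic in $D_r^+$, define
$$
\mathcal E_m(I,r)=\iint_{D_r^+}|I|\Big(\operatorname{Im}\frac{|z|^m I'}{z^m I}\Big)^2 .
$$
If $\xi=z^{-m}$ and $I=z^{-2m}\varphi$, this integrand is exactly the one on the left of (1.2). It controls only one directional derivative of $|I|$, but that is enough.

**Lemma 1.6.** *For every $m\ge0$ and $M\ge1$ there is $\varepsilon>0$ with the following property. Let $I$ be holomorphic in $D_r^+$, with $|I|\le M$ there and $|I|\ge1/M$ almost everywhere on $(-r,r)$. If $\mathcal E_m(I,r)\le\varepsilon$, then $|I|\ge\varepsilon$ in $D_{r/4}^+$.*

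**Proof.** By dilation invariance we may take $r=1$. Suppose the assertion is false. Then there are functions $I_n$ satisfying the two bounds, and points $z_n=x_n+iy_n\in D_{1/4}^+$, such that $\mathcal E_m(I_n,1)\to0$ and $I_n(z_n)\to0$. On $D_3^+$ put
$$
J_n(\zeta)=I_n(x_n+y_n\zeta),\qquad u_n(\zeta)=\Big(\frac{x_n+y_n\zeta}{|z_n|}\Big)^m .
$$
Then
$$
\iint_{D_3^+}|J_n|\Big(\operatorname{Im}\frac{|u_n|J_n'}{u_nJ_n}\Big)^2\to0 . \tag{1.4}
$$
Passing to a subsequence, we may assume that $J_n\to J$ locally uniformly, and that $u_n\to u=(a+b\zeta)^m$ with $a,b$ real and $a^2+b^2=1$. Note that $J(i)=0$ and that $u$ has no zeros in $\mathbb H$.

If $J\not\equiv0$, then (1.4) shows that the meromorphic function $J'/(uJ)$ is real-valued, and hence constant. This is impossible, because it has a pole at $i$. Thus $J\equiv0$.

Choose $\zeta_0\in(-3,3)$ with $u(\zeta_0)\ne0$. Near $\zeta_0$ introduce the coordinate
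$$
w=s+i\tau=\pm\int_{\zeta_0}^\zeta u_n,
$$
with the sign chosen so that the upper half-plane is preserved. For large $n$ the inverse maps are defined on a fixed square $|s|,|\tau|\le\delta$, and they converge uniformly there. By the Cauchy–Riemann equations, the contribution of the upper half of this square to (1.4) is
$$
4\int_{-\delta}^{\delta}\int_0^\delta\big(\partial_\tau|J_n|^{1/2}\big)^2\,d\tau\,ds .
$$
On almost every vertical segment, $|J_n|^{1/2}$ is at least $M^{-1/2}$ at $\tau=0$. At $\tau=\delta$ it tends to zero uniformly in $s$. By the Cauchy–Schwarz inequality the last integral is bounded away from zero, contrary to (1.4). ∎

**Proof of Theorem 1.4.** Since $q\ge0$ on $\mathbb R$, its order of vanishing at $0$ is an even number $2m\ge0$. Since $\bar\partial q$ is flat, the Taylor series of $q$ at $0$ involves only powers of $z$. Hence $q=z^{2m}u$, where $u$ is smooth, $u(0)>0$ and $\bar\partial u$ is flat.

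Put $I=z^{-2m}\varphi$. By (1.1), on a small half-disc the boundary values of $|I|$ are bounded, and they are bounded away from zero on the diameter. The function $\varphi$ is bounded and $z^{2m}$ is outer in the half-disc, so Smirnov's maximum principle shows that $I$ is bounded. Thus, near $0$,
$$
|\varphi|+|\tilde\psi|\le C|z|^{2m}. \tag{1.5}
$$

We claim that $\mathcal E_m(I,r)\to0$ as $r\to0$.

If $m=0$, apply Lemma 1.5 to a real logarithmic cut-off function $\xi$. We take it equal to $1$ on $D_r$ and supported in $D_{\sqrt r}$, with $0\le\xi\le1$ and $\iint|\nabla\xi|^2\le C/\log(1/r)$. This gives
$$
\mathcal E_0(\varphi,r)\le C/\log(1/r),
$$
uniformly over bounded families.

If $m\ge1$, fix a real cut-off function $\eta$, equal to $1$ on some disc $D_{r_0}$ and supported where (1.5) holds. For small $\delta>0$ take
$$
\xi(z)=z^{-m}\,\eta(z)\,\big(1-\eta(z/\delta)\big).
$$
We have $|\xi|+|\nabla\xi|\le C|z|^{-m-1}$, with $C$ independent of $\delta$. By (1.5), the term containing $y^2$ in (1.2) is bounded. The function $\bar\partial\xi$ is supported in a fixed annulus and in an annulus with radii comparable to $\delta$. The second annulus contributes at most
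$$
C\,\delta^{2m}\cdot\delta^{-2m-2}\cdot\delta^2=C .
$$
So the zero of the differentials exactly compensates for the pole of the vector field. Letting $\delta\to0$ we obtain $\mathcal E_m(I,r_0)<\infty$, and the claim follows.

By Lemma 1.6, $I$ is bounded away from zero near $0$. The function $W=\varphi/q=I/u$ is therefore bounded and bounded away from zero near $0$, and its boundary values lie in $E$. Also $\bar\partial W$ is flat, by Cauchy's estimates for $I$.

Let $\widehat E$ be the convex hull of $E$. On $(-r,r)$ the boundary values of $I/u(0)$ are within $Cr$ of $E$. At points of $D_{r^2}^+$, the semicircle bounding $D_r^+$ has harmonic measure at most $Cr$. The Poisson formula therefore shows that the values of $W$ in $D_{r^2}^+$ are within $Cr$ of $\widehat E$.

Let $\chi$ map the interior of $E$ conformally onto $\mathbb D$, with $\chi(0)=0$. Since $E$ is an analytic curve, $\chi$ is univalent in a neighbourhood of $\widehat E$. In a small half-disc the function $J=\chi\circ W$ is thus defined, bounded and bounded away from zero. Moreover $\bar\partial J$ is flat, and $|J|=1$ almost everywhere on the diameter.

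Extend $J$ by $J(\bar z)=1/\overline{J(z)}$. By (R) it is smooth near $0$, and hence so is $W=\chi^{-1}\circ J$. If $\hat h$ is holomorphic, all the flat terms vanish and $W$ is holomorphic. When $m=0$ and $q(0)$ is bounded away from zero, each estimate above is uniform over bounded families. ∎

**Proof of Theorem 1.1.** Pass to a local map at a point of $\gamma$, and take $\hat h$ holomorphic. By Lemma 1.3, $q$ is holomorphic near $0$ and not identically zero. Theorem 1.4 applies, and
$$
\varphi=qW,\qquad \tilde\psi=q(1+KW),
$$
with $W$ holomorphic near $0$ and $W(0)\in E$. Neither $0$ nor $-1/K$ lies on $E$. Hence $\varphi$ and $\psi$ are holomorphic near $0$, and they vanish there to the same even order as $q$. ∎

**Proof of Corollary 1.2.** Strebel's theorem and Theorem 1.1 give the assertions about $\varphi$. Formula (0.2) shows that $f$ is real-analytic wherever $\varphi\ne0$ in $\overline{\mathbb D}$. It also shows that both singular values of the derivative of $f$ are comparable to $(|\varphi|/|\psi\circ f|)^{1/2}$.

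Near a zero $z_0\in\overline{\mathbb D}$ of order $n$, normalise $\Phi(z_0)=\Psi(f(z_0))=0$. Then $|\Psi\circ f|\asymp|\Phi|$, that is,
$$
|f(z)-f(z_0)|^{1+n/2}\asymp|z-z_0|^{1+n/2}.
$$
Hence $|\psi\circ f|\asymp|\varphi|$ near $z_0$, and so throughout $\overline{\mathbb D}$. Thus $f$ and $f^{-1}$ have bounded derivatives. ∎

The proof of Theorem 1.1 is local. It therefore applies on any bordered Riemann surface, provided that $\varphi$ is integrable near the arc.

Can the conclusion be strengthened, or the hypothesis of integrability dropped? Consider the self-map $F$ of $\mathbb H$ which is the identity on $\mathbb R$ and satisfies
$$
F(z)^{m+1}=K^{-1}A(z^{m+1}).
$$
It is a Teichmüller map with differential $z^{2m}$. Taking $m\ge1$, we see that boundary zeros of every even order occur. Taking $m=-2$, we see that a non-integrable differential need not be regular at the boundary.

## 2. Smooth boundary values

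When $h$ is only smooth, we cannot rule out zeros of $q$ of infinite order, and at such a point there is no factor to divide by. The uniformity in Theorem 1.4 still gives an estimate there.

**Theorem 2.1.** *Let $f$ be a Teichmüller map of $\mathbb D$ onto itself with $\|\varphi\|<\infty$. Suppose that $h$ is $C^\infty$, with non-vanishing derivative, on an open arc $\gamma$. Then $\varphi''$ is bounded near each point of $\gamma$, so that $\varphi$ is of class $C^{1,1}$ up to $\gamma$.*

*The set $Z\subset\gamma$ where $\varphi|_\gamma$ vanishes to infinite order is relatively closed and has measure zero. Near each point of $\gamma\setminus Z$, the function $\varphi$ is $C^\infty$ up to the boundary and has at most one zero.*

**Proof.** We prove that, for a local map, $\varphi''$ is bounded near $0$, uniformly over bounded families.

Since $q$ is non-negative and of class $C^2$ on $\mathbb R$, Taylor's formula gives $|q'|^2\le Cq$ near $0$. Hence $\sqrt q$ is Lipschitz there. Fix a small $r>0$, let $|x_0|<r/2$, and put $d=\sqrt{q(x_0)}$. By (1.1) and the boundedness of $\varphi$,
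$$
|\varphi(z)|^{1/4}\le C\big(d^{1/2}+|z-x_0|^{1/2}\big)
$$
almost everywhere on $\partial D_r^+$. The left side is bounded and subharmonic. In $\mathbb H$, the function $|z-x_0|^{1/2}$ is comparable to the harmonic function $\operatorname{Re}\,(-i(z-x_0))^{1/2}$. The maximum principle therefore gives
$$
|\varphi(z)|\le C\,(d+|z-x_0|)^2,\qquad z\in D_r^+ . \tag{2.1}
$$
By Cauchy's estimate, for small $y$,
$$
|\varphi''(x_0+iy)|\le C\,(1+d/y)^2 . \tag{2.2}
$$

It remains to treat the case in which $d>0$ and $y$ is much smaller than $d$. Choose a fixed $\lambda>0$ so small that $2\lambda d<r/2$ for all $x_0$ under consideration. Put
$$
F_*(\zeta)=\frac{F(x_0+\lambda d\zeta)-h(x_0)}{\lambda d},\qquad \varphi_*(\zeta)=d^{-2}\varphi(x_0+\lambda d\zeta).
$$
Then $F_*$ is a local map with differential $\varphi_*$, and the corresponding function $q_*$ satisfies $q_*(0)=1$. By (2.1), these maps form a bounded family. Theorem 1.4 gives constants $c,C>0$ such that $|\varphi_*''|\le C$ in $D_c^+$. This means that
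$$
|\varphi''(x_0+iy)|\le C\lambda^{-2}\qquad\text{for }0<y<c\lambda d .
$$
Together with (2.2), this proves the bound on $\varphi''$.

Now $\varphi$ is continuous up to the boundary, so (1.1) holds at every point. Thus $Z$ is the set where all derivatives of $q|_{\mathbb R}$ vanish. It is relatively closed, and it has measure zero because $q>0$ almost everywhere. At any other point, Theorem 1.4 gives $\varphi=z^{2m}uW$ in a local coordinate, with $uW$ smooth and non-zero. ∎

We do not know whether the class $C^{1,1}$ can be improved at points of $Z$.

## 3. Continuity of the extremal differential

Let $\mathcal S$ be the set of sense-preserving $C^\infty$ diffeomorphisms of $\mathbb T$ other than Möbius maps, with the $C^\infty$ topology. For $h\in\mathcal S$, let $\varphi_h$ be the differential of the extremal extension, normalised by $\|\varphi_h\|=1$. In [PY], continuity of best approximation in smooth norms is derived from the non-vanishing of maximizing vectors on the circle. Here $\varphi_h$ plays the part of the maximizing vector.

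**Theorem 3.1.** *The mapping $h\mapsto\varphi_h$ is continuous from $\mathcal S$ to $C^1(\overline{\mathbb D})$. If $\varphi_h$ has no zeros on $\mathbb T$, then $\varphi_g\in C^\infty(\overline{\mathbb D})$ for all $g$ near $h$, and the mapping is continuous at $h$ with values in $C^\infty(\overline{\mathbb D})$.*

**Proof.** Let $h_n\to h$ in $\mathcal S$. Let $f_n$ be the extremal extensions, with dilatations $K_n$ and normalised differentials $\varphi_n$. The radial extension of $h_n\circ h^{-1}$ has dilatation tending to $1$, so $K_n$ tends to the extremal dilatation $K>1$ of $h$.

The maps $f_n$, extended by reflection, are equicontinuous. The local maps obtained from them at points of $\mathbb T$ therefore form a bounded family. By the proof of Theorem 2.1, the sequence $(\varphi_n)$ is bounded in $C^{1,1}(\overline{\mathbb D})$.

Any subsequence thus has a further subsequence along which $\varphi_n\to\varphi_*$ in $C^1(\overline{\mathbb D})$ and $f_n\to f_*$ uniformly. We have $\|\varphi_*\|=1$, so the complex dilatations of $f_n$ converge almost everywhere to $k\bar\varphi_*/|\varphi_*|$. By the convergence theorem for quasiconformal maps [LV], this is the complex dilatation of $f_*$. Hence $f_*$ is an extremal extension of $h$, and uniqueness gives $\varphi_*=\varphi_h$. This proves the first assertion.

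If $\varphi_h$ has no zeros on $\mathbb T$, then $|\varphi_n|$ is bounded away from zero on $\mathbb T$ for large $n$. By (1.1), the same is true of the corresponding functions $q$. Theorem 1.4 now shows that, for large $n$, the functions $\varphi_n$ are bounded in $C^\infty(\overline{\mathbb D})$. Since they converge uniformly to $\varphi_h$, they converge in $C^\infty(\overline{\mathbb D})$. ∎
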